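# The sparsity threshold for defective 2-coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $(i,j)$-colorable if its vertex set can be split into two parts inducing subgraphs of maximum degree at most $i$ and at most $j$. We determine, for every pair $(i,j)$, the optimal bound on the maximum average degree that guarantees $(i,j)$-colorability. As a consequence, planar graphs of girth at least 5 are $(2,3)$-colorable, which answers a question of Choi and Raspaud.

## 1. Introduction

Graphs are finite and simple. We write $e(A)$ for the number of edges inside a vertex set $A$, and $\operatorname{mad}(G)=\max_{A\ne\emptyset}2e(A)/|A|$. For $0\le i\le j$, let $\Phi(i,j)$ be the infimum of $\operatorname{mad}(G)$ over all graphs $G$ that are not $(i,j)$-colorable.

Clearly $\Phi(0,0)=2$. Borodin and Kostochka proved that $\Phi(0,1)=12/5$ [1], and that $\Phi(i,j)=4-\frac{2(j+2)}{(i+2)(j+1)}$ for $j\ge 2i+2$ [2]. Borodin, Kostochka and Yancey [3] proved that $\Phi(1,1)=14/5$.

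To our knowledge, no other value was known. The main bounds in the remaining range were the following.

- Havet and Sereni [7] proved $\Phi(i,i)\ge4-\frac4{i+2}$.
- Jing, Kostochka, Ma, Sittitrai and Xu [8] obtained lower bounds through DP-coloring.
- Grzesik, Kopfová, Kucheriya, Li and Prorok [6] recently proved $\Phi(i,j)\ge4-\frac2{i+2}-\frac2{j+2}$.
- Kostochka, Xu and Zhu [9] proved $\Phi(1,3)\ge28/9$, against the upper bound $19/6$ from [2].

We settle all remaining cases.

**Theorem 1.** For all $0\le i\le j$,
$$
\Phi(i,j)=\begin{cases}
4-\dfrac{2(i+2)}{i^2+2i+2}&\text{if } j=i,\\[2mm]
4-\dfrac{4(i+2)}{2i^2+6i+5}&\text{if } j=i+1,\\[2mm]
4-\dfrac{2(j+2)}{(i+2)(j+1)}&\text{if } j\ge i+2.
\end{cases}
$$

For example, $\Phi(1,2)=40/13$, $\Phi(1,3)=19/6$, $\Phi(2,2)=16/5$ and $\Phi(2,3)=84/25$. By Euler's formula, planar graphs of girth at least 5 have $\operatorname{mad}<10/3<84/25$, and those of girth at least 6 have $\operatorname{mad}<3<40/13$.

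**Corollary 2.** Every planar graph of girth at least 5 is $(2,3)$-colorable. Every planar graph of girth at least 6 is $(1,2)$-colorable.

For girth 5 this improves both $(3,4)$-colorability [5] and $(2,6)$-colorability [2]. For girth 6 it improves $(1,3)$-colorability [9] and $(2,2)$-colorability [7]. Choi and Raspaud [4] asked for the least $d$ such that all planar graphs of girth at least 5 are $(3,d)$-colorable. Montassier and Ochem [10] showed that $d\ge2$, so the answer is $d=2$.

We prove a sharper form of Theorem 1. Put $p=i+1$ and $q=j+1$. The cases not covered by [1, 2, 3], apart from the trivial pair $(0,0)$, are
$$2\le p\le q\le2p,\qquad q\ge3,$$
and we assume this from now on. Define the following integers.

| | $\lambda$ | $\varepsilon$ | $\alpha$ | $\beta$ | $\gamma$ | $\eta$ | $s$ |
|---|---|---|---|---|---|---|---|
| $q=p$ | $p^2+1$ | $p+1$ | $p$ | $p$ | $2p$ | $p-1$ | $1$ |
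| $q=p+1$ | $2p^2+2p+1$ | $2p+2$ | $2p+2$ | $2p+1$ | $4p+2$ | $2p+1$ | $1$ |
| $q\ge p+2$ | $(p+1)q$ | $q+1$ | $q+1$ | $p+1$ | $p+q+2$ | $p+1$ | $q-p$ |

**Theorem 3.** If $\lambda e(A)<(2\lambda-\varepsilon)|A|+\eta$ for all $A\subseteq V(G)$, then $G$ is $(i,j)$-colorable.

This gives $\Phi(i,j)\ge4-2\varepsilon/\lambda$, which is the value in Theorem 1. Section 7 gives matching constructions, which also show that the additive constant $\eta$ is optimal.

We use the potential method of [1, 2, 3], with vertex capacities as in [9]. For $q\ge p+2$ our potential is the one Yancey [11] used in the range $j\ge2i+2$, and Lemma 7 corresponds to his gap lemma. The main new step is Lemma 9, which moves an edge of a minimal counterexample to produce another minimal counterexample. This proves Theorem 3 without discharging for all but four pairs. Those four are treated in Sections 4–6.

## 2. Capacities and potential

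A *weighted graph* has integer *capacities* $0\le x_1(v)\le p$ and $0\le x_2(v)\le q$ at each vertex $v$. A *coloring* uses colors 1 and 2, and each vertex $v$ of color $c$ must have fewer than $x_c(v)$ neighbors of color $c$. The *slack* of $v$ is $x_c(v)-1$ minus the number of these neighbors. A vertex is *full* if its capacities are $(p,q)$. If all vertices are full, colorings are exactly $(i,j)$-colorings.

To *lower* a capacity is to decrease it by one, unless it is already zero. To *forbid* color $c$ at $v$ is to set $x_c(v)=0$. If we lower $x_c(v)$ a total of $t$ times and then color, either $v$ avoids color $c$ or it has slack at least $t$ for its original capacity.

Define $f(x_1,x_2)$ as follows.

- If $q=p$, then $f=p(x_1+x_2-1)+1$.
- If $q=p+1$, then $f=\beta(x_1+x_2-1)-\max(0,x_2-x_1-1)$ for $x_2\ge1$, and $f(x_1,0)=\varepsilon x_1-\beta$.
- If $q\ge p+2$, then $f=\alpha x_1+\beta(x_2-1)$.

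The *cost* of a change of capacities is the resulting decrease in $f$. The function $f$ is increasing, and the table gives
$$0<\eta\le\beta\le\alpha\le\varepsilon,\qquad \gamma\le\varepsilon+\eta,\qquad \varepsilon+\alpha\le\lambda .$$

**Lemma 4.**

1. $f(0,0)=-\eta$ and $f(p,q)=2\lambda-\varepsilon$. At a vertex that is not full, $f\le2\lambda-\varepsilon-\beta$.
2. Lowering $x_1$ costs at most $\alpha$, lowering $x_2$ costs at most $\beta$, and lowering both costs at most $\gamma$.
3. Forbidding color 1 costs at most $p\alpha=\lambda-s$. Forbidding color 2 costs at most $\lambda$, and at most $\lambda-1$ if $q=p$.
4. $f(x_1,x_2)\le\lambda+\varepsilon\max(x_1,x_2)-\gamma$.

*Proof.* Parts 1–3 follow by substitution. For $q=p+1$, note that $f(x_1,1)-f(x_1,0)=\beta-x_1$. Also $f\le\varepsilon x_1+(\beta-1)(x_2-1)$ when $x_2\ge1$, so forbidding color 2 costs at most $(\beta-1)p+\beta=\lambda$.

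For part 4, consider $\lambda+\varepsilon M-\gamma-f(\min(M,p),M)$. It is nonincreasing for $M\le p$ and nondecreasing for $M\ge p$. At $M=p$ it equals $0$, $0$ and $p(q-p-1)-1$ in the three cases. ∎

Write $f(v)=f(x_1(v),x_2(v))$. The *potential* of a vertex set is the integer
$$\sigma(A)=\eta+\sum_{v\in A}f(v)-\lambda e(A).$$
If $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$, then
$$\sigma(A\cup B)+\sigma(A\cap B)=\sigma(A)+\sigma(B)-\lambda e(A\setminus B,B\setminus A).\tag{1}$$

Theorem 3 is a special case of the following.

**Theorem 5.** A weighted graph in which every vertex set has positive potential is colorable.

## 3. A minimal counterexample

In Sections 3–6, $G$ is a counterexample to Theorem 5 with the least total number of vertices and edges, and $V=V(G)$. Then $G$ is connected, $|V|\ge2$, and every proper subgraph of $G$ is colorable. We repeatedly use the fact that a smaller weighted graph is colorable unless it has a set of potential at most zero. A *proper set* is a nonempty proper subset of the vertex set.

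Suppose a proper set $A$ is colored. We may declare some edges leaving $A$ *soft*, provided that the number of soft edges at each $v\in A$ is at most its slack. The other edges leaving $A$ are *hard*.

The *residual graph* is obtained by deleting $A$ and treating each leaving edge $vu$ as follows. If $v\in A$ has color $c$, we lower $x_c(u)$ if $vu$ is soft, and forbid $c$ at $u$ if $vu$ is hard. Any coloring of the residual graph combines with the coloring of $A$.

Each leaving edge has a *saving*, depending on the color of its end in $A$:

| | color 1 | color 2 |
|---|---|---|
| soft | $\lambda-\alpha$ | $\lambda-\beta$ |
| hard | $s$ | $1$ if $q=p$, otherwise $0$ |

By Lemma 4, the change caused by an edge costs at most $\lambda$ minus its saving. Let $\operatorname{sav}(F)$ be the total saving of the edges from $A$ to $F$.

**Lemma 6.** For any colored proper set $A$ and any choice of soft edges, there is a nonempty $F\subseteq V\setminus A$ with
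$$\sigma(A\cup F)\le\sigma(A)-\eta-\operatorname{sav}(F).$$

*Proof.* The residual graph is smaller than $G$ and not colorable, so it has a set $F$ of residual potential at most zero. Restore the capacities on $F$ and use $\sigma(A\cup F)=\sigma(A)+\sigma(F)-\eta-\lambda e(A,F)$. ∎

The same proof applies to any noncolorable weighted graph $H$ smaller than $G$. If all proper induced subgraphs of such an $H$ are colorable, iterating the lemma gives
$$\sigma_H(V(H))\le\sigma_H(X)-\eta\qquad\text{for all }X\subsetneq V(H).\tag{2}$$
For $X=\emptyset$, start the iteration from a set of potential at most zero.

**Lemma 7.** Every proper set has potential greater than $\varepsilon$.

*Proof.* Let $A$ be a proper set of minimum potential. Every application of Lemma 6 to $A$ gives $A\cup F=V$. Hence $\sigma(A)$ exceeds $\eta$ plus the total saving. In particular $\sigma(A)>\beta$.

Let $vu$ leave $A$, with $v\in A$. All nonempty subsets of $A$ have potential greater than $\beta$, so we can color $A$ with $x_2(v)$ lowered. Then $v$ has color 1 or $vu$ can be made soft. Thus $\sigma(A)>\eta+s$, which equals $\varepsilon$ if $q>p$.

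If $q=p$, we need a total saving of 2. This is automatic if two edges leave $A$. Otherwise color $G-A$, let $c$ be the color of $u$, and color $A$ with $x_c(v)$ lowered. Since $G$ is not colorable, $v$ has color $c$. So $vu$ can be made soft, and it saves $\lambda-\alpha\ge2$. ∎

Call a proper set *low* if its potential is at most $\gamma$.

**Lemma 8.** In every coloring of a low set $A$, each vertex with a neighbor outside $A$ has slack zero.

*Proof.* Otherwise make a leaving edge soft. Lemma 6 gives $\sigma(A\cup F)\le\gamma-\eta\le\varepsilon$, so $A\cup F=V$. Then $\sigma(V)\le\varepsilon-(\lambda-\alpha)\le0$, a contradiction. ∎

A *link* is a full vertex of degree 2. All other vertices are *normal*. An edge is *real* if both its ends are normal.

No two links are adjacent. Otherwise we could delete both, color the rest, and color each of them differently from its other neighbor. Also, a link in a low set $A$ has both its neighbors in $A$, since otherwise it could be colored with positive slack, contrary to Lemma 8.

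A set is *exposed* if one of its vertices is adjacent to a normal vertex outside it.

**Lemma 9.** No low set is exposed.

*Proof.* Suppose $A$ is low, $v\in A$, and $u\notin A$ is a normal neighbor of $v$. Among all such choices, *in all minimal counterexamples*, maximize $|A|$. Subject to this, maximize the number $h$ of links adjacent to $u$ whose other neighbor is in $A$.

**(a) The vertex $u$ has at most one neighbor in any low set $B$ not containing it.**

Otherwise $\sigma(B+u)\le\gamma-\varepsilon\le\varepsilon$, so $B+u=V$. Since $u$ is normal, it has degree at least 3 or is not full. Hence $\sigma(V)\le\gamma-\varepsilon-\beta\le0$, a contradiction.

**(b) Every neighbor of $u$ other than $v$ is a link.**

Suppose $z\ne v$ is a normal neighbor of $u$. By (a), $z\notin A$. Color $A$ with $x_2(v)$ lowered. By Lemma 8, $v$ has color 1.

Form the residual graph with all edges hard, so that color 1 is forbidden at $u$. Then delete $uz$ and lower $x_2(u)$ and $x_2(z)$. A coloring of the result would give a coloring of $G$. So it has a nonempty set $F$ of potential at most zero, and
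$$\sigma(A\cup F)\le\gamma-\eta-\operatorname{sav}(F)+\beta|F\cap\{u,z\}|-\lambda\mathbf 1_{\{u,z\}\subseteq F}.$$

If $F$ contains neither $u$ nor $z$, this contradicts Lemma 7.

Suppose $F$ contains exactly one of them. Then $F$ has an edge to $A$, since otherwise $\sigma(F)\le\beta$. Thus $\eta+\operatorname{sav}(F)\ge\beta$, and $A\cup F$ is low. If $z\in F$, this contradicts (a). If $u\in F$, it contradicts the maximality of $|A|$.

If $F$ contains both, then
$$\sigma(A\cup F)\le\gamma-\eta-s+2\beta-\lambda\le3\beta-\lambda.$$
This is at most zero unless $(p,q)=(2,3)$. In that case the middle expression equals 1. But the two changes at $u$ then cost at most $f(2,3)-f(0,2)=16$ together, rather than the $p\alpha+\beta=17$ we allowed. So again $\sigma(A\cup F)\le0$, a contradiction.

**(c) Every link adjacent to $u$ has its other neighbor in $A$.**

Suppose a link $z$ has neighbors $u$ and $w\notin A$. Let $G'=G-zw+zv$. Sets avoiding $z$ keep their potential. Any set $X\supsetneq\{z\}$ has $\sigma_{G'}(X)\ge\sigma_G(X-z)-\varepsilon>0$ by Lemma 7. So all potentials in $G'$ are positive.

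Suppose $G'$ has a coloring. By Lemma 8, $v$ has slack zero already within $G'[A]=G[A]$. Hence $u$ and $z$ both have the color opposite to that of $v$. If $w$ has this color too, switch the color of $z$. In either case we obtain a coloring of $G$, which is impossible.

Thus $G'$ is a minimal counterexample with the same $A$, $v$, $u$ and a larger $h$, a contradiction.

We now know that the neighbors of $u$ are $v$ and $h$ links, which lie outside $A$ and have their other neighbors in $A$. Let $U$ consist of $u$ and these links. We have
$$0<\sigma(A\cup U)\le\gamma+f(u)-\lambda-h\varepsilon,$$
so Lemma 4(4) gives $h<x_c(u)$ for some color $c$.

By Lemma 7 we can color $G-U$ with $x_c(v)$ lowered. By Lemma 8, $v$ avoids color $c$. Give $u$ color $c$, and color each link of $U$ differently from its neighbor in $A$. This colors $G$, a contradiction. ∎

**Lemma 10.** Every exposed set has potential greater than $g:=\eta+\lambda-\alpha$.

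*Proof.* Let $A$ be an exposed set of minimum potential, with $v\in A$ adjacent to a normal vertex $u\notin A$. By Lemma 9 we can color $A$ with both capacities of $v$ lowered. Make $vu$ soft and apply Lemma 6. By minimality $A\cup F$ is not exposed, so $u\in F$. Hence $0<\sigma(A\cup F)\le\sigma(A)-g$. ∎

For a normal vertex $v$, let $k(v)$ be its number of normal neighbors. Call $v$ *crowded* if $k(v)\ge x_2(v)$.

**Lemma 11.** All capacities in $G$ are positive, $G$ has a crowded vertex, and
$$(p,q)\in\{(2,3),(2,4),(3,3),(3,4)\}.$$

*Proof.* Suppose $x_{3-c}(v)=0$. If $v$ is on a real edge, delete that edge and lower $x_c$ at both ends. Otherwise delete a link adjacent to $v$ and lower $x_c(v)$. All potentials stay positive, by Lemma 7 and $2\alpha\le\lambda$. The resulting coloring extends to $G$, with a deleted link colored differently from its other neighbor. So all capacities are positive.

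If no vertex is crowded, we can give color 2 to all normal vertices and color 1 to all links. Hence there is a crowded vertex, and therefore a real edge.

Suppose $\lambda\ge2\gamma$. Delete a real edge and lower both capacities at both ends. By Lemma 9 all potentials stay positive, and the resulting coloring is a coloring of $G$. Hence $\lambda<2\gamma$. By the table, this leaves only the four listed pairs. ∎

## 4. Degrees in the four remaining cases

The parameters are now as follows.

| $(p,q)$ | $\lambda$ | $\varepsilon$ | $\alpha$ | $\beta$ | $\gamma$ | $\eta$ | $g$ |
|---|---|---|---|---|---|---|---|
| $(2,3)$ | 13 | 6 | 6 | 5 | 10 | 5 | 12 |
| $(2,4)$ | 12 | 5 | 5 | 3 | 8 | 3 | 10 |
| $(3,3)$ | 10 | 4 | 3 | 3 | 6 | 2 | 9 |
| $(3,4)$ | 25 | 8 | 8 | 7 | 14 | 7 | 24 |

Let $d(v)$ be the degree of $v$, and put $m(v)=x_1(v)+x_2(v)-1$ and $M(v)=\max(x_1(v),x_2(v))$. We omit the argument $v$ when it is clear.

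**Lemma 12.** Let $v$ be a normal vertex.

1. We have $d\ge M+1$. If $d=M+1\le m$, then $k=d$.
2. If $p=3$, then $d\ge m+1$.

*Proof.* Choose $c$ with $x_c(v)=M$. Let $H$ be obtained from $G$ by deleting $v$ and its adjacent links. The *far end* of such a link is its neighbor other than $v$. For a set $Z$ of these links, obtain $H(Z)$ from $H$ by lowering $x_c$ at every normal neighbor of $v$, and lowering $x_{3-c}$ at the far end of each link in $Z$.

**(A) If $d-|Z|\le M$ and $|Z|<x_{3-c}(v)$, then $H(Z)$ is not colorable.**

Suppose it has a coloring. Give the links in $Z$ color $3-c$, and color the other deleted links differently from their far ends. If $v$ has fewer than $M$ neighbors of color $c$, give it color $c$. Otherwise all its neighbors outside $Z$ have color $c$, and we give it color $3-c$. Finally, switch any link that has the same color as both its neighbors. This colors $G$.

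**(B) If $Z=\emptyset$, or if $|Z|=1$ and $d>M$, then all potentials in $H(Z)$ are positive.**

Let a nonempty set $X\subseteq V(H)$ contain $\ell$ normal neighbors of $v$. For $\ell=0$ its potential drops by at most $\alpha\le\varepsilon$. For $\ell=1$, or for $\ell=2$ when $X$ contains no far end of $Z$, it drops by at most $2\alpha\le g$. Lemmas 7 and 10 cover these cases.

If $\ell\ge3$ and $X$ contains no far end of $Z$, then $\sigma(X+v)>0$ gives $\sigma(X)>(\ell-2)\lambda+\varepsilon\ge\ell\alpha$, which suffices.

Finally, let $\ell\ge2$ and $Z=\{z\}$, with the far end of $z$ in $X$. The drop is at most $\ell\alpha+\beta$, and
$$\sigma(X)=\sigma(X+v+z)+\ell\lambda-f(v)+\varepsilon.$$
For $\ell\ge3$ this exceeds $(\ell-2)\lambda+2\varepsilon\ge(\ell+1)\alpha$. For $\ell=2$, either $X+v+z$ is proper, or $d=3$, in which case $M\le2$ and $v$ is not full. Either way $\sigma(X)>2\varepsilon+\beta$. This proves (B).

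Part 1 follows from (A) and (B). Take $Z=\emptyset$ if $d\le M$, and take $|Z|=1$ if $d=M+1\le m$ and $k<d$.

For part 2, suppose $p=3$ and $d\le m$. In $H$, lower both capacities at every normal neighbor of $v$. Any coloring of the result would extend to $G$, because $d<x_1(v)+x_2(v)$. So some $X\subseteq V(H)$ containing $\ell$ normal neighbors of $v$ has $\sigma(X)\le\ell\gamma$. By Lemma 9, $\ell\ge2$. Therefore
$$\sigma(X+v)\le f(v)-\ell(\lambda-\gamma)\le2\gamma-\varepsilon\le g.\tag{3}$$
So $X+v$ is not exposed, and $\ell=k$.

If $k>M$, the first bound in (3) is at most $2M-6$ for $q=3$, and at most $3M-18$ for $q=4$. Neither is positive, so $k\le M$. Part 1 now gives $d=M+2$ and $x_{3-c}(v)=3$. The set $X+v$ is proper, so (3) and Lemma 7 leave four possibilities:

| $q$ | capacities of $v$ | $k$ | bound on $\sigma(X+v)$ |
|---|---|---|---|
| 3 | $(3,3)$ | 2 | 8 |
| 4 | $(3,3)$ | 2 | 13 |
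| 4 | $(3,4)$ | 3 | 9 |
| 4 | $(3,4)$ | 2 | 20 |

In each case $v$ is adjacent to at least three links. Let $Z=\{z_1,z_2\}$ consist of two of them. By (A), some set $Y$ has potential at most zero in $H(Z)$. By (B), $Y$ contains both far ends. If $Y$ contains $\ell'$ normal neighbors of $v$, then $\sigma(Y)\le(\ell'+2)\alpha$.

The case $\ell'=1$ is impossible, since $3\alpha\le g$. So is $\ell'\ge2$, since Lemma 7 applied to $Y\cup Z\cup\{v\}$ gives $\sigma(Y)>(\ell'-2)\lambda+4\varepsilon$. Hence $\sigma(Y)\le2\alpha$.

The set $W=X\cup Y\cup Z\cup\{v\}$ is proper. Since $\sigma(X\cap Y)\ge\eta$, (1) gives
$$\sigma(W)\le\sigma(X+v)+2\alpha-\eta-2\varepsilon.$$
In the first three rows of the table this contradicts Lemma 7.

In the last row $\sigma(W)\le13$, so $W$ is low, and $v$ has four neighbors in $W$. Color $H(\{z_1\})$ using (B), and restrict the coloring to $X\cup Y$. Give $z_1$ color 1, and color $z_2$ differently from its far end. Give $v$ color 1 if three of its neighbors in $W$ have color 2, and color 2 otherwise. This colors $W$ with positive slack at $v$, contrary to Lemma 8. ∎

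## 5. The cases $(p,q)=(2,3),(3,3),(3,4)$

We use a second potential. Put $b=q-p\in\{0,1\}$. Let $H$ be any weighted graph and let $T$ be an independent set in $H$. An edge is *inner* if neither end is in $T$. Give inner edges weight $p+1$ and all other edges weight $q$. Define
$$\mu(A)=\sum_{v\in A}m(v)+b\,\bigl|\{v\in A\cap T:x_1(v)>0\}\bigr|-(\text{total weight of the edges inside }A).$$

**Lemma 13.** If $\mu(A)\ge0$ for all $A$, then $H$ is colorable. If $H$ is not colorable but all its proper induced subgraphs are, then $\mu(V(H))\le-1$.

*Proof.* Measured by $\mu$, any change of one capacity costs at most $q$. Outside $T$, lowering costs at most 1 and forbidding color 1 costs at most $p$. So if $H$ is not colorable and the first assertion holds for smaller graphs, the proof of Lemma 6 gives a nonempty $F$ with
$$\mu(A\cup F)\le\mu(A)-1-\operatorname{sav}(F).\tag{4}$$
Here a soft inner edge saves 2, a hard inner edge from a vertex of color 1 saves 1, and all other edges save 0.

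The second assertion follows from the first: by (4), a largest set with $\mu\le-1$ must be $V(H)$.

Let $(H,T)$ be a smallest counterexample to the first assertion. Then $H$ is connected and has at least two vertices. Let $\kappa(A)$ be the number of inner edges leaving $A$. We claim that
$$\mu(A)>2\kappa(A)\quad\text{for every proper set }A.\tag{5}$$

Otherwise choose a violating set $A$ with $\mu(A)$ minimum. Place $\mu(A)$ tokens on the inner edges leaving $A$, at most two on each edge. For an edge with one token, lower $x_2$ at its end in $A$. For an edge with two tokens, lower both capacities there.

Every nonempty $X\subseteq A$ satisfies $\mu(X)\ge\mu(A)$ or $\mu(X)>2\kappa(X)$. So $A$ is colorable with the lowered capacities. We can then choose soft edges so that every edge saves at least its number of tokens.

By (4), $\mu(A\cup F)$ is less than the number of tokens on edges leaving $A\cup F$. This number is at most $\min(\mu(A),2\kappa(A\cup F))$. If $A\cup F$ is proper, this contradicts the choice of $A$. Otherwise it gives $\mu(V(H))<0$. This proves (5).

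Suppose $v\in T$ has $x_1(v)=0$. Delete an edge at $v$ and lower $x_2$ at both ends. By (5), $\mu$ stays nonnegative, and the resulting coloring is a coloring of $H$. So $x_1>0$ on $T$.

Suppose $v\notin T$ has $x_2(v)=0$. Delete an edge $vu$ and lower $x_1$ at both ends. The costs are at most 1 at $v$ and at most $1+b$ at $u$, and $2+b\le q$. A set $X$ containing $u$ but not $v$ has $\mu(X)\ge\mu(X+v)+q-(p-1)\ge1+b$. Together with (5), this shows that $\mu$ stays nonnegative, so $H$ is colorable. Hence $x_2>0$ outside $T$.

If $p=3$, there is no inner edge. Such an edge has weight 4, so by (5) we could delete it and lower both capacities at both ends. If $p=2$, then (5) gives $2\kappa(\{v\})\le x_2(v)$ for $v\notin T$.

In both cases each $v\notin T$ is on fewer than $x_2(v)$ inner edges. Giving color 1 to $T$ and color 2 to all other vertices colors $H$, a contradiction. ∎

Return to $G$. Let $t$ be the number of links and $r$ the number of real edges. All sums below run over the normal vertices. We have
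$$\sum d=2t+2r,\qquad\sum k=2r,\qquad\sigma(V)=\eta+\sum f-\varepsilon t-\lambda r.$$
If $T$ contains all links, each link together with its two edges contributes $-1$ to $\mu(V)$. In each case we show that $\sigma(V)<1$, which is a contradiction.

**The case $(3,3)$.** Let $T$ be the set of links. Lemma 13 gives $\sum m-t-4r\le-1$. By Lemma 12,
$$\sigma(V)=2+2\Bigl(\sum m-t-4r\Bigr)+\sum(m+1-d)\le0.$$

**The case $(3,4)$.** Again $\sum m-t-4r\le-1$. Since $f\le7m$ and $d\ge m+1$,
$$3\sigma(V)\le21+17\Bigl(\sum m-t-4r\Bigr)+\sum\Bigl(4m-\frac72d\Bigr)\le4-\frac12\sum(7-m).$$
Every term $7-m$ is at least 1. At a crowded vertex it is at least $5-k$. So a crowded vertex and its $k$ normal neighbors contribute at least 5 to the last sum. Thus $3\sigma(V)\le3/2$.

**The case $(2,3)$.** Let $D$ be the set of normal vertices with $d\le m$. By Lemma 12, they satisfy $d=k=m\le4$.

Positivity of $\sigma$ gives $e(A)<2|A|$ for all nonempty $A$. So $G$ is 3-degenerate, and $D$ contains an independent set $I$ with $|I|\ge|D|/4$. Let $T$ consist of $I$ and all links. This set is independent, and Lemma 13 gives $\sum m-t-3r\le-1-|I|$. Since $f\le5m$,
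$$6\sigma(V)\le30+20\Bigl(\sum m-t-3r\Bigr)+\sum(10m-8d-k)\le10-\sum\omega,$$
where $\omega=5-k$ on $D$ and $\omega=8-2m+k$ outside $D$.

We always have $\omega\ge0$, and $\omega\ge1$ whenever $k\ge1$. A crowded vertex has $m\le k+1$, and hence $\omega\ge5-k$. Together with its normal neighbors it contributes at least 5. Thus $6\sigma(V)\le5$.

## 6. The case $(p,q)=(2,4)$

Here $f=5x_1+3x_2-3$ and $\lambda=12$. Proper sets have potential at least 6, and exposed sets at least 11. For colors 1 and 2 respectively, soft edges save 7 and 9, and hard edges save 2 and 0.

**Step 1. Both ends of a real edge $vu$ have $x_1=2$.**

Suppose $x_1(v)=1$. Forbid color 1 at $v$, delete $vu$, and lower $x_2$ at both ends. The costs are 8 at $v$ and 3 at $u$, so all potentials stay positive. The resulting coloring is a coloring of $G$.

**Step 2. Let $vu$ be real, with $v\in C$, $u\notin C$ and $\sigma(C)\le13$. For any coloring of $C$ and any choice of soft edges that includes $vu$, the total saving is at most $\sigma(C)-4$.**

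Lemma 6 gives $\sigma(C\cup F)\le10$, so $u\in F$. Then $\sigma(C\cup F)\le3$, so $C\cup F=V$. Now use $\sigma(V)\ge1$.

**Step 3. Some vertex $v$ is on two real edges $vu$ and $vu'$.**

Otherwise a crowded vertex $v$ has one real edge and capacities $(2,1)$. Then $\sigma(\{v\})=13$, and $d(v)\ge3$ by Lemma 12. Give $v$ color 1 and make its real edge soft. The total saving is at least $7+2+2$, contrary to Step 2.

Fix such $v,u,u'$. Everything below is symmetric in $u$ and $u'$.

**Step 4. Suppose $v,u'\in C$, $u\notin C$, $\sigma(C)\le13$ and $u'$ is full. Then $u'$ has at least four neighbors in $C$.**

Suppose it has at most three. Since $d(u')\ge5$, at least two edges leave $C$ at $u'$. Color $C$ with both capacities of $v$ lowered. If $u'$ has color 2 and slack zero, all its neighbors in $C$ have color 2, and we switch $u'$ to color 1.

Now $u'$ has color 1 or positive slack, so its leaving edges can be made to save at least 4 in total. With $vu$ soft, the total saving is at least 11, contrary to Step 2.

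**Step 5. Every set containing $v$ and avoiding $u$ and $u'$ has potential at least 17.**

Let $B$ be such a set of minimum potential, and suppose $\sigma(B)\le16$. All subsets of $B$ that contain $v$ have potential at least $\sigma(B)$.

*Case 1: $\sigma(B)\le12$.* Color $B$ with both capacities of $v$ lowered, and make $vu$ soft. The edges $vu$ and $vu'$ together save at least 9, contrary to Step 2.

*Case 2: $\sigma(B)=13$.* Suppose a third edge leaves $B$, at a vertex $w\in B$, where possibly $w=v$. Color $B$ after lowering $x_1(v)$, $x_2(v)$ and $x_2(w)$, at total cost at most 11. With $vu$ soft, the three edges can be made to save at least $9+2$, contrary to Step 2. So only $vu$ and $vu'$ leave $B$.

Color $G-B$ with $x_1(u)$ and $x_1(u')$ lowered. This is possible because the affected sets are exposed and lose at most 10. If $u$ and $u'$ both get color 1, color $B$ with color 1 forbidden at $v$, at cost 10. This colors $G$.

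Otherwise color $B$ after lowering $x_1(v)$ once and $x_2(v)$ twice, at cost at most 11. If $v$ gets color 2, both leaving edges can be soft, contrary to Step 2. So $v$ has color 1 and positive slack. At most one of $u,u'$ has color 1, so the two colorings combine to color $G$.

*Case 3: $14\le\sigma(B)\le16$.* Suppose $u'$ has at least two neighbors in $B$. Since $\sigma(B+u')\ge11$, it has exactly two, it is full, and $\sigma(B+u')=11$. This contradicts Step 4. So $v$ is the only neighbor of $u'$ in $B$.

Put $B'=B+u'$ and $y=x_2(u')$. By Step 1, $\sigma(B')=\sigma(B)+3y-5$. Color $B$ with color 1 forbidden at $v$ and $x_2(v)$ lowered, at cost 13. Give $u'$ color 1. Both $v$ and $u'$ now have positive slack.

Let $H_1$ be the residual graph of $B'$ with only $vu$ soft. Using the savings for this choice, define
$$\tau(X)=\sigma(B'\cup X)-\sigma(B')+\operatorname{sav}(X)\qquad(X\subseteq V\setminus B').$$
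By (1), $\tau$ is submodular. Also, $\sigma_{H_1}(X)-3-\tau(X)$ is a sum of fixed nonnegative terms, one for each vertex of $X$.

Let $F_1$ be a minimal vertex set that is not colorable in $H_1$. By (2),
$$\tau(F_1)\le\tau(X)-3\qquad\text{for all }X\subsetneq F_1.\tag{6}$$

Every set $X$ with $\tau(X)\le-3$ contains a neighbor of $u'$. Otherwise $\sigma(B\cup X)\le\sigma(B)-3-9\cdot\mathbf 1_{u\in X}$. This contradicts the choice of $B$ if $u\notin X$, and it contradicts Lemma 7 if $u\in X$.

Choose a neighbor $w\in F_1$ of $u'$. Apply Lemma 6 to $B'$ with both $vu$ and $u'w$ soft. This gives a set $F_2$ with $\tau(F_2)\le-3-5\cdot\mathbf 1_{w\in F_2}$. Define $F$ as follows.

- If $w\in F_2$, put $F=F_2$. Then $\tau(F)\le-8$.
- If $w\notin F_2$, put $F=F_1\cup F_2$. By (6) and submodularity, $\tau(F)\le-6$. In this case $F$ contains at least two neighbors of $u'$.

Let $\delta$ be the number of neighbors of $u'$ in $F$, and put $C=B'\cup F$. In both cases,
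$$\sigma(C)\le\sigma(B)+3y-11-2\max(\delta,2)-9\cdot\mathbf 1_{u\in F}.\tag{7}$$

If $u\in F$, then $\sigma(C)\le4$, so $C=V$. Lemma 12 then gives $\delta=d(u')-1\ge y$, and (7) gives $\sigma(V)\le y-4\le0$. Hence $u\notin F$, and $11\le\sigma(C)\le13$.

Now (7) forces $y=4$ and $\delta\le3$. Step 4 gives $\delta=3$, and then (7) gives $\sigma(B)=16$ and $\sigma(C)=11$. So $u'$ is full and has exactly four neighbors in $C$.

By symmetry there is a set $C'\supseteq B+u$ that avoids $u'$ and has $\sigma(C')=11$. The choice of $B$ gives $\sigma(C\cap C')\ge16$. By (1), the set $W=C\cup C'$ has $\sigma(W)\le6$, and no edge joins $C\setminus C'$ to $C'\setminus C$. Thus $u'$ has exactly four neighbors in $W$.

Since $d(u')\ge5$, the set $W$ is proper, and hence low. It is not exposed, so $u'$ is adjacent to a link. Lemma 12 therefore gives $d(u')\ge6$.

Color $W$ with $x_2(u')$ lowered. By Lemma 8, $u'$ has color 1, so its leaving edges save at least 4. The set given by Lemma 6 has potential at most 3, so it equals $V$. Then $\sigma(V)\le6-3-4<0$. This contradiction completes Step 5.

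**Conclusion.** Forbid color 1 at $v$ and delete $vu$ and $vu'$. Lower $x_2(v)$ twice, and lower $x_2(u)$ and $x_2(u')$ once each. We check that all potentials stay positive.

- An affected set that avoids $v$ is exposed and loses at most 6.
- A set containing $v$ but neither $u$ nor $u'$ loses at most 16, and Step 5 applies.
- A set containing $v$ and exactly one of $u,u'$ is exposed and loses at most $19-12=7$.
- A set containing all three loses at most $22-24<0$.

So the new graph is colorable, and its coloring is a coloring of $G$. This proves Theorem 5, and hence Theorem 3. ∎

## 7. Sharpness

Put $a=2\lambda-\varepsilon$ and $\rho(A)=a|A|-\lambda e(A)$.

**Proposition 14.** For every $n\ge2$ there is a graph $G_n$ that is not $(i,j)$-colorable, in which every set $A$ has $\rho(A)\ge-\eta$, and every set with $\rho(A)<0$ has at least $n$ vertices.

It follows that $\operatorname{mad}(G_n)\le4-2\varepsilon/\lambda+2\eta/(\lambda n)$. Letting $n\to\infty$ completes the proof of Theorem 1. The proposition also shows that the strict inequality in Theorem 3 cannot be relaxed.

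The constructions for $q=p$ and $q\ge p+2$ are variants of those in [7] and [2].

*Proof.* To join two vertices by a link is to add a new vertex adjacent to just these two. Including a link in a set changes $\rho$ by $-\varepsilon$ if both its neighbors are present, and increases $\rho$ otherwise. We attach three kinds of gadget to a root $v$.

- A *flag* has a new vertex $w$, its *center*, joined to $v$ by an edge and by $p$ links. The new vertices are all adjacent to $v$ and induce $K_{1,p}$. So one of them has color 2, and if $q=p$, both colors occur among them. The *price* of a flag is $(p+1)\varepsilon-\lambda$, which is $2p$ if $q=p$ and $\beta$ otherwise.
- For $q=p+1$, a *double flag* is a flag with another flag attached to its center. The star of the first flag cannot be monochromatic, so $v$ gets a neighbor of each color. The price is $2\beta$.
- For $q\ge p+2$, a *pendant* is a new neighbor of $v$ that carries $q$ flags. This neighbor must have color 1. The price is $\lambda-(a-q\beta)=\varepsilon$.

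If the root is present, including part of a gadget decreases $\rho$ by at most its price, with equality for the whole gadget. If the root is absent, it does not decrease $\rho$.

To bound $\rho$ from below, we may therefore subtract the prices from the value $a$ of each root, and replace each link by an edge of weight $\varepsilon$. Each graph below then becomes a weighted path or cycle through vertices $v_1,\dots,v_n$. Since $\rho$ is additive over components, it suffices to check that the whole path or cycle has $\rho=-\eta$ and that every proper induced subpath has $\rho\ge0$.

**The case $q=p$.** Attach $p-1$ flags to each of $v_1,\dots,v_n$, and join consecutive $v_t$ by a link. Add a vertex $u$, joined to $v_1$ by an edge and to $v_n$ by $p$ links.

In any coloring, the flags exhaust the allowed defect of each $v_t$. So all $v_t$ have the same color. Then $u$ and its $p$ links all have the other color, which is impossible.

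Each $v_t$ has value $a-2p(p-1)=\varepsilon$. The whole cycle has $\rho=\varepsilon-2p=-\eta$. Subpaths avoiding $u$ have $\rho=\varepsilon$, and proper induced subpaths containing $u$ have $\rho\ge2\varepsilon-2p>0$.

**The case $q\ge p+2$.** Attach $q-1$ flags and $p-1$ pendants to each $v_t$, and join consecutive $v_t$ by a link. Attach one more flag to $v_1$ and one more pendant to $v_n$.

As before, all $v_t$ must have the same color. But $v_1$ must have color 1 and $v_n$ must have color 2.

The values along the path are $\varepsilon-\beta,\varepsilon,\dots,\varepsilon,0$, and all edges have weight $\varepsilon$. So the whole path has $\rho=-\beta=-\eta$, and proper subpaths have $\rho\ge0$.

**The case $q=p+1$.** Attach to each $v_t$ a total of $p-1$ double flags and one flag, whose center we call $w_t$. For $t<n$, add a vertex $u_t$, joined to $w_t$ by $p$ links and to $v_{t+1}$ by an edge. Attach one more flag to each of $v_1$ and $w_n$.

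Suppose that in some coloring $v_t$ has a neighbor of color 2 outside its first $p$ gadgets. This holds for $t=1$. Then $v_t$ has at least $q$ neighbors of color 2, so it has color 1. Its double flags exhaust its allowed defect. Hence the flag with center $w_t$ is entirely of color 2, which exhausts the allowed defect of $w_t$.

For $t<n$, the $p$ links from $w_t$ to $u_t$ therefore have color 1. So $u_t$ has color 2, and the supposition holds for $t+1$. For $t=n$, the extra flag at $w_n$ gives a contradiction.

To bound $\rho$, keep the centers $w_t$ and consider the path $v_1w_1u_1v_2\cdots v_nw_n$. The values of $v_t,w_t,u_t$ are $2\beta,a,a$, except that each end of the path loses a further $\beta$. The edges $v_tw_t$, $w_tu_t$ and $u_tv_{t+1}$ have weights $a+\beta$, $\lambda-1$ and $\lambda$.

Proper initial segments ending at $v_t$, $w_t$ and $u_t$ have $\rho=\beta$, $0$ and $\lambda-\beta$ respectively. The whole path has $\rho=-\beta=-\eta$. Removing an initial segment from a longer one increases $\rho$ by at least $\beta$. So all proper subpaths have $\rho\ge0$. ∎

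## References

1. O. V. Borodin and A. V. Kostochka, Vertex decompositions of sparse graphs into an independent vertex set and a subgraph of maximum degree at most 1, *Siberian Math. J.* 52 (2011).
2. O. V. Borodin and A. V. Kostochka, Defective 2-colorings of sparse graphs, *J. Combin. Theory Ser. B* 104 (2014), 72–80.
3. O. V. Borodin, A. Kostochka and M. Yancey, On 1-improper 2-coloring of sparse graphs, *Discrete Math.* 313 (2013).
4. I. Choi and A. Raspaud, Planar graphs with girth at least 5 are (3,5)-colorable, *Discrete Math.* 338 (2015), 661–667.
5. I. Choi, G. Yu and X. Zhang, Planar graphs with girth at least 5 are (3,4)-colorable, arXiv:1908.03172.
6. A. Grzesik, L. Kopfová, G. Kucheriya, B. Li and M. Prorok, Proof of the mad conjecture and its coloring applications, arXiv:2610.04645.
7. F. Havet and J.-S. Sereni, Improper choosability of graphs and maximum average degree, *J. Graph Theory* 52 (2006).
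8. Y. Jing, A. Kostochka, F. Ma, P. Sittitrai and J. Xu, Defective DP-colorings of sparse multigraphs, *European J. Combin.* 93 (2021).
9. A. Kostochka, J. Xu and X. Zhu, Sparse critical graphs for defective (1,3)-coloring, arXiv:2310.08486.
10. M. Montassier and P. Ochem, Near-colorings: non-colorable graphs and NP-completeness, *Electron. J. Combin.* 22 (2015).
11. M. Yancey, Partition of sparse graphs into two forests with bounded degree, arXiv:2403.05387.
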